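\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Smooth orders of projective twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\K{\mathbb K}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\HP{\mathbb{HP}}
\def\OP{\mathbb{OP}}
\def\KP{\mathbb{KP}}
\def\Sph{\mathbb S}
\def\ord{{\rm ord}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\ii{{\bf i}}
\def\mcg{\pi_0{\rm Diff}(F,{\rm rel}~\partial)}

\begin{document}
\maketitle
\parskip=2mm

\begin{abstract}
We show that Seidel's twist on the cotangent bundle of a compact rank
one symmetric space of dimension at least three has finite order in the
smooth mapping class group exactly when the dimension is even, and is
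smoothly trivial only for $\CP^n$ and $S^6$. All the finite orders are
powers of two. For $\RP^n$ with $n$ even the order is $2^{n+O(1)}$. For
$\HP^n$ we bound it on both sides by orders of a stable cohomotopy Euler
class, and deduce that it tends to infinity with $n$, but more slowly
than any exponential.
\end{abstract}

\section{Introduction and the Results}

Let $P^m$ be a sphere, a real, complex or quaternionic projective space,
or the Cayley plane $\OP^2$. Scale the standard metric so that the prime
closed geodesics have length $\pi$, and let $p:F\to P$ be the unit disk
bundle of $TP\cong T^*P$. Denote by $\phi_s$ the unit speed geodesic
flow on the complement of the zero section, and choose a smooth function
$\theta:[0,1]\to[0,\pi]$ equal to $\pi$ near $0$ and to $0$ near $1$.
Since $\phi_\pi=id$, the formula
$$
\tau(v):=\phi_{\theta(|v|)}(v)
$$
defines a diffeomorphism of $F$ which is the identity near the zero
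section and near the boundary. It is called the {\it twist} along $P$.
For a sphere it is isotopic to the square of the Dehn twist, and in
general it was introduced by P. Seidel, who proved the following
(\cite{Sei}, Corollary 4.5 and Proposition 4.6).

{\bf Theorem I} (Seidel). {\it If $m\geq2$, then $\tau$ has infinite
order in the compactly supported symplectic mapping class group of
$T^*P$. If $P=\CP^n$, then $\tau$ is smoothly isotopic to the identity
relative to the boundary.}

This raises the problem of deciding for which $P$ the twist, or some
power of it, is smoothly trivial. Write $\ord(P)$ for the order of
$\tau$ in $\mcg$. For spheres the problem was solved by A. Keating and
O. Randal-Williams (\cite{KR}, Theorem 1.1), who used a method of
L. Kauffman and N. Krylov \cite{KK}.

{\bf Theorem II} (Keating and Randal-Williams). {\it If $m$ is odd, then
$\ord(S^m)=\infty$, and $\ord(S^2)=\ord(S^6)=1$. For the other even $m$,
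$\ord(S^m)$ is $2$ or $4$ according as the Kervaire sphere of dimension
$2m+1$ is standard or exotic.}

For odd $n$ the twist along $\RP^n$ has infinite order, as one sees by
lifting it to $T^*S^n$. There remain the even-dimensional real
projective spaces, the quaternionic projective spaces and the Cayley
plane. Symplectic properties of projective twists are studied, for
instance, in \cite{FS} and \cite{Tor}. We know of no earlier result
deciding whether the twists along $\HP^n$, $n\geq2$, and $\OP^2$ are
smoothly trivial, or giving the growth of the orders in either infinite
family.

Let $A$ be the $3$-plane bundle over $\HP^N$ associated with the Hopf
bundle by the adjoint representation of $Sp(1)$, and let $\eps_N$ be the
order of its stable cohomotopy Euler class (see \S3.1). Our results are
as follows.

\noindent{\bf Theorem 3.} {\it For $n\geq2$ the number $\eps_{n-1}$
divides $\ord(\HP^n)$, and $\ord(\HP^n)$ divides $2\eps_{2n+1}$.
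Consequently $\ord(\HP^n)=2^{a(n)}$, where}
$$
1\leq a(n)\leq n+2,\qquad \lim_{n\to\infty}a(n)=\infty,\qquad
\lim_{n\to\infty}\frac{a(n)}{n}=0.
$$

\noindent{\bf Theorem 4.} {\it $\ord(\OP^2)=2^a$ for some integer
$a\geq1$.}

\noindent{\bf Theorem 5.} {\it If $n\geq4$ is even, then
$\ord(\RP^n)=2^a$ with $n+2\leq a\leq n+8$.}

\noindent Thus the order grows exponentially in the real case, equals
one in the complex case, and is unbounded but subexponential in the
quaternionic case. The last assertion rests on the Segal conjecture for
the quaternion group and on the nilpotence theorem. The questions of
triviality and of finite order are thereby answered for every $P$ of
dimension at least three (Corollary 1). We do not determine the exact
exponents $a$, and our methods do not apply to $\RP^2$.

In the second section we reduce upper bounds for $\ord(P)$ to a bordism
problem for open books. In the third we study the numbers $\eps_N$ and
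then treat the three cases in turn.

Isotopies and pseudo-isotopies of $F$ are always relative to the
boundary, and $I=[0,1]$. A map is $k$-connected if it is bijective on
$\pi_j$ for $j<k$ and onto on $\pi_k$. The sphere bundle of a vector
bundle $V$ is denoted by $S(V)$, and its fiberwise one-point
compactification by $S^V$. We write $\pi^0(Y)$ for the unreduced stable
cohomotopy ring of $Y$, and $\eta\in\pi_1^s$, $\sigma\in\pi_7^s$ for the
Hopf classes.

\section{Open books that bound}

\subsection{Normal structures on open books}

For a diffeomorphism $h$ of $F$ equal to the identity near $\partial F$,
consider the open book
$$
X_h:=\bigl(F\times I/(v,0)\sim(h(v),1)\bigr)\ \cup\ (\partial F\times D^2).
$$
It is also the union of two copies $A_0,A_1$ of $F\times I$, glued by
the diffeomorphism of $\partial(F\times I)$ which is $h$ on
$F\times\{1\}$ and the identity elsewhere. Note that this gluing map
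extends over $F\times I$ exactly when $h$ is pseudo-isotopic to the
identity. We abbreviate $X_{\tau^k}$ to $X_k$, so that
$X_0=\partial(F\times D^2)$.

\begin{dfn}
Let $B$ be a connected complex with finite skeleta, equipped with an
oriented stable vector bundle $\nu$. A $B$-structure on a manifold is a
map to $B$ together with an isomorphism between the stable normal bundle
and the pull-back of $\nu$. The corresponding bordism groups are denoted
by $\Omega_*(B)$.
\end{dfn}

\begin{lem}
Suppose that $X_h$ has a $B$-structure. Then for each $k\geq1$ the
manifold $X_{h^k}$ has a $B$-structure with the same restriction to a
page, such that $[X_{h^k}]=k[X_h]$ in $\Omega_{2m+1}(B)$.
\end{lem}
\begin{proof}
Glue $X_g\times I$ to $X_h\times I$ by identifying a thickened page in
$X_g\times\{1\}$ with one in $X_h\times\{1\}$, reversing the direction
normal to the page. We obtain a cobordism from $X_g\sqcup X_h$ to
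$X_{gh}$ which has the homotopy type of $X_g\cup_F X_h$. Structures on
$X_g$ and $X_h$ that agree on the page fit together to a structure on
this cobordism. Now use induction on $k$.
\end{proof}

The manifold $F$ has a handle decomposition with handles of index at
most $m$ and a single $m$-handle, whose cocore is a fiber $D=p^{-1}(q)$.
Hence, up to homotopy, $X_h$ is obtained from a page by attaching one
$(m+1)$-cell $D\times I$ and cells of higher dimension. For $h=\tau^k$
the attaching map of $D\times I$ is, up to sign, the class
$$
\delta_k:=[\,p\circ\tau^k:(D,\partial D)\to(P,q)\,]\in\pi_m(P).
$$
Let $\gamma:S^{m-1}\to\Omega_qP$ send a unit vector at $q$ to the
geodesic loop of length $\pi$ that it generates. Restricting to the
radii of $D$, we see that $\delta_k$ is adjoint, up to sign, to the map
$w\mapsto\gamma(w)^k$.

\begin{lem}
If $m$ is even, then $\delta_2=0$.
\end{lem}
\begin{proof}
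We have $\gamma(w)^2=\gamma(w)\gamma(-w)^{-1}$. The antipodal map of
$S^{m-1}$ is homotopic to the identity, so this family of loops is
homotopic to $\gamma(w)\gamma(w)^{-1}$, and hence to a constant.
\end{proof}

\subsection{A criterion for finite order}

The next statement is an application of M. Kreck's modified surgery (cf.
\cite{Kr2}, Theorem B, and \cite{Kr1}, Proposition 1), and we include
the argument. For parallelizable handlebodies and parallelizable
coboundaries, a criterion of this kind was proved by Kauffman and Krylov
(\cite{KK}, Theorem 4 and Lemma 6).

\begin{thm}
Let $m\geq4$ be even. Suppose that $X_h$ has a null-bordant
$B$-structure whose restriction to a page is an $(m+1)$-connected map
$F\to B$. Then $h^2$ is isotopic to the identity if $P$ is simply
connected, and $h^4$ is isotopic to the identity if $P=\RP^m$.
\end{thm}
\begin{proof}
Put $\Lambda=\Z[\pi_1P]$, and let $W^{2m+2}$ be a $B$-manifold bounded
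by $X_h=A_0\cup A_1$. By surgery in the interior we make $W\to B$ an
$(m+1)$-connected map. Then both inclusions $A_i\to W$ are bijective on
$\pi_j$ for $j\leq m$. By duality, the only homology module of the pair
$(W,A_i)$ is
$$
K_i:=H_{m+1}(W,A_i;\Lambda)\cong\pi_{m+1}(W,A_i),
$$
and it is stably free. We make it free by adding copies of
$S^{m+1}\times S^{m+1}$ to $W$. The map $\pi_{m+1}(W)\to K_i$ is onto
and $H_{m+1}(A_i;\Lambda)=0$, so $K:=H_{m+1}(W;\Lambda)$ maps
isomorphically to both $K_0$ and $K_1$. Therefore the intersection form
on $K$ is nonsingular.

Represent a basis of $K$ by maps $S^{m+1}\to W$. Since
$\pi_{m+1}(A_0)\to\pi_{m+1}(B)$ is onto, we can make these maps
null-homotopic in $B$ without changing their homology classes. The
tangent bundle of $W$ is then stably trivial on them, so they are
homotopic to immersions with trivial normal bundles. The intersections
and self-intersections of these immersions make $K$ a nonsingular
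$(-1)$-quadratic module over $\Lambda$ (\cite{Wall}, Theorem 5.2).

For the trivial group and for $\Z_2$ with trivial orientation character,
the Whitehead group vanishes, and $L_{2m+2}(\Lambda)\cong\Z_2$ is
generated by the form of the Kervaire plumbing (\cite{Wall}, Theorem
13A.1). Hence, after taking a boundary connected sum with this plumbing
if necessary, and stabilizing again, the quadratic module is hyperbolic.
We embed a hyperbolic basis by the Whitney trick and remove the
resulting summands $S^{m+1}\times S^{m+1}$.

The boundary is now $X_h$ or $X_h\#\Sigma=X_{h\kappa}$, where $\Sigma$
is the Kervaire sphere and $\kappa$ is the corresponding diffeomorphism,
supported in a small disk near $\partial F$. The new manifold is an
$s$-cobordism, relative to the boundary, between the two halves of this
open book. It follows that $h$ or $h\kappa$ is pseudo-isotopic to the
identity. As $\kappa$ commutes with $h$ and $\Sigma\#\Sigma$ is
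standard, $h^2$ is pseudo-isotopic to the identity.

If $P$ is simply connected, Cerf's theorem \cite{Cerf} finishes the
proof. If $P=\RP^m$, then $\pi_2F=0$, and by Hatcher and Wagoner
\cite{HW} the group of components of the pseudo-isotopy space of $F$
lies in an exact sequence between
${\rm Wh}_1^+(\Z_2;\Z_2)\cong\Z_2$ and ${\rm Wh}_2(\Z_2)$. The latter
group is zero \cite{Dun}. So the mapping classes that are
pseudo-isotopic to the identity form a group of order at most two.
\end{proof}

\subsection{The open book of a projective twist}

Let $\K=\R$ or $\HH$ and $P=\KP^n$. The group $G$ of unit scalars acts
on $\K^{n+1}$ on the right. Writing $x^*y=\sum\bar x_jy_j$, we have
$F=\tilde F/G$, where
$$
\tilde F:=\{(x,v)\in\K^{n+1}\times\K^{n+1}\ |\ |x|=1,\ x^*v=0,\ |v|\leq1\}.
$$
For $v\ne0$ put $w=v/|v|$. The geodesic flow lifts to
\begin{equation}\label{flow}
\phi_s(x,v)=\bigl(x\cos s+w\sin s,\ |v|(-x\sin s+w\cos s)\bigr).
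\end{equation}
Thus $\tau$ lifts to an equivariant diffeomorphism $\tilde\tau$ of
$\tilde F$ which is the identity near the boundary and $-id$ near $v=0$.
It is the restriction of the Dehn twist along the unit sphere of
$\K^{n+1}$. This relation is also the basis of Torricelli's Hopf
correspondence \cite{Tor}.

The formula $[x,y]\mapsto{\rm Im}(x^*y)$, with $x,y\in\HH^{n+1}$,
defines a section of $A$ over $\HP^{2n+1}$. It is transverse to zero:
for imaginary $a$, the variations $\dot y=xa$ and $\dot x=-ya$ change it
by $|x|^2a$ and $|y|^2a$ respectively.

\begin{lem}
For $P=\RP^n$ the open book $X_1$ is diffeomorphic to $\RP^{2n+1}$. For
$P=\HP^n$ it is diffeomorphic to the zero set of the above section in
$\HP^{2n+1}$. In both cases the zero section of a page is a linear
subspace $\KP^n\subset\KP^{2n+1}$.
\end{lem}
\begin{proof}
Write $z=x+\ii y\in\K^{n+1}\otimes_\R\C$, where $\ii$ is the imaginary
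unit of the second factor, and put
$$
Z:=\{z\ |\ |z|=1,\ {\rm Im}(x^*y)=0\},\qquad
f(z):=|x|^2-|y|^2+2\ii\,{\rm Re}(x^*y).
$$
We must identify $Z/G$ with $X_1$. Multiplication by $e^{\ii t}$
commutes with $G$, preserves $Z$, and multiplies $f$ by $e^{2\ii t}$.
The map $(x,v)\mapsto(x+\ii v)/|x+\ii v|$ identifies $\tilde F$ with the
part of $Z$ where $f$ is real and nonnegative. Define
$$
\Psi:\tilde F\times[0,\pi]\lra Z,\qquad
\Psi(x,v,t):=e^{\ii t}\,\phi_{t(1-\theta(|v|)/\pi)}(x,v).
$$
For fixed $t$ it parametrizes the closure of the set $\arg f=2t$. For
$t=0$ it is the identity, and for $t=\pi$ it is $\tilde\tau^{-1}$. Near
$|v|=1$, formula (\ref{flow}) shows that $\Psi$ is the unit vector in
the direction of
$$
\zeta+e^{2\ii t}\,\frac{1-|v|}{1+|v|}\,\bar\zeta,\qquad
\zeta=x+\ii w,\quad\bar\zeta=x-\ii w.
$$
This gives a product neighborhood $\partial\tilde F\times D^2$ of the
set $f=0$, in which the pages are radial. Dividing by $G$ we obtain the
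required open book.
\end{proof}

\section{Orders of the twists}

\subsection{The Euler class of the adjoint bundle}

We recall some notation from fiberwise homotopy theory (see \cite{CJ}).
For a vector bundle $V$ over a finite complex $Y$, let $\omega(Y;V)$ be
the group of stable fiberwise pointed maps $Y\times S^0\to S^V$. Any
fiberwise pointed map $S^U\to S^{V\oplus U}$ has a class in this group,
which is a module over $\pi^0(Y)$. The {\it Euler class}
$e(V)\in\omega(Y;V)$ is the class of the inclusion of the zero section.
If $Y$ is a closed manifold, the Pontryagin--Thom construction
identifies $\omega(Y;V)$ with the bordism group of closed manifolds $N$
with a map $g:N\to Y$ and a stable isomorphism
$TN\oplus g^*V\cong g^*TY$. Under this identification $e(V)$ is the zero
set of a transverse section.

Let $\langle V\rangle\in\pi^0(Y)$ be the class of the map $-1$ of $S^V$.
Then
\begin{equation}\label{signs}
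\langle V\oplus U\rangle=\langle V\rangle\langle U\rangle,\quad
\langle V\rangle^2=1,\quad\langle\R\rangle=-1,\quad
\langle V\rangle e(V)=e(V).
\end{equation}

\begin{dfn}
We denote by $e_N\in\omega(\HP^N;A)$ the Euler class of the adjoint
bundle, and by $\eps_N$ its order.
\end{dfn}

\noindent Since $e_{N+1}$ restricts to $e_N$, the number $\eps_N$
divides $\eps_{N+1}$.

\begin{thm}
We have $\eps_1=2$, and $\eps_N$ divides $2^{\lceil N/2\rceil}$.
Furthermore $\eps_N\to\infty$ and $(\log_2\eps_N)/N\to0$ as
$N\to\infty$.
\end{thm}
\begin{proof}
Over $S^4$ the bundle $A$ is classified by a generator of
$\pi_3(SO(3))$, which projects to the Hopf map in $\pi_3(S^2)$. So $e_1$
is the element $\eta$ of $\omega(S^4;A)\cong\pi_1^s$, and $\eps_1=2$.

Put $c:=1+\langle A\rangle\in\pi^0(\HP^N)$. By (\ref{signs}),
\begin{equation}\label{power}
c^je_N=2^je_N.
\end{equation}
The class $c$ vanishes at a point because $A$ has odd rank, and then on
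$\HP^1$ because $\pi_4^s=0$. Hence $c$ has skeletal filtration at least
$8$, while $e_N$ has filtration at least $4$. The left side of
(\ref{power}) has filtration at least $8j+4$, so it vanishes when
$2j\geq N$.

For the subexponential bound we use the following form, due to Hopkins
and Smith, of the nilpotence theorem \cite{DHS} (see \cite{Mat}, \S3).
{\it Let $J$ be the fiber of the unit map $\Sph\to MU$. There is a
function $s(d)$, with $s(d)/d\to0$, such that the composition
$J^{\wedge s(d)}\to\Sph\to\Sph_{\leq d}$ is null, where $\Sph_{\leq d}$
is the Postnikov truncation of the sphere spectrum.} The class $c$ is
torsion, since it vanishes at a point, and $MU^0(\HP^N)$ is torsion
free. Thus $c$ lifts to $J$, and $c^s$ lifts to $J^{\wedge s}$. Stable
maps from $\HP^N_+$ to $\Sph$ inject into those to $\Sph_{\leq4N}$.
Hence $c^{s(4N)}=0$, and $\eps_N$ divides $2^{s(4N)}$ by (\ref{power}).

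It remains to show that $\eps_N$ is unbounded. Let $Q\subset Sp(1)$ be
the quaternion group of order $8$, acting on $V={\rm Im}\,\HH$ by
conjugation. Note that $V^Q=0$. Let $M$ be the group of stable
$Q$-maps $S^0\to S^V$, let $a\in M$ be the inclusion, and let
$\mathfrak I$ be the augmentation ideal of the Burnside ring of $Q$. The
Segal conjecture, proved by Carlsson (\cite{Car}; see \cite{AHJM} for
the grading by representations), says that {\it the natural map}
$$
M^{\wedge}_{\mathfrak I}\lra\varprojlim_N\ \omega(S^{4N+3}/Q;A)
$$
{\it is an isomorphism}. It sends $a$ to the sequence of pull-backs of
the classes $e_N$. If the numbers $\eps_N$ were bounded, $a$ would
therefore have finite order in $M^\wedge_{\mathfrak I}$.

Consider, however, the homomorphism $d:M\to\Z$ given by the degree on
$Q$-fixed points. A finite $Q$-set and its fixed set have the same
cardinality modulo $2$, so $d(\mathfrak I^jM)\subset2^j\Z$. Hence $d$
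extends to a homomorphism from $M^\wedge_{\mathfrak I}$ to the $2$-adic
integers. Since $d(a)=1$, the element $a$ has infinite order in the
completion.
\end{proof}

\subsection{Quaternionic projective spaces}

In this subsection $P=\HP^n$ and $T=TP$. The lower bound comes from the
action of $\tau$ on all the fibers of $F$ at once. (For spheres, the
action on a single fiber is used in \cite{KR}, \S2.)

\begin{lem}
If $k\geq1$ and $\tau^k$ is homotopic to the identity relative to
$\partial F$, then $ke_{n-1}=0$.
\end{lem}
\begin{proof}
The decomposition $\HH^{n+1}=x\R\oplus x\,{\rm Im}\,\HH\oplus(x\HH)^\perp$
gives an isomorphism of bundles over $P$,
$$
S^{4n+3}\times_{Sp(1)}\HH^{n+1}\cong\R\oplus A\oplus T.
$$
Left multiplication by unit complex numbers joins $-1$ to the identity
on this bundle. By (\ref{signs}) it follows that
\begin{equation}\label{TA}
\langle T\rangle=-\langle A\rangle.
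\end{equation}
We identify $S(\R\oplus A\oplus T)$ with $S^{A\oplus T}$, taking $x$ to
the base point $\infty$ and $-x$ to $0$. An equivariant map
$\tilde F\to S^{4n+3}$ which equals $(x,v)\mapsto x$ on the boundary is
then the same thing as a fiberwise pointed map $S^T\to S^{A\oplus T}$.
Let $f_k$ be the map that corresponds to the first coordinate of
$\tilde\tau^k$. Up to homotopy,
$$
f_k(x,v)=x\cos s+w\sin s,\qquad s=k\pi(1-|v|),\quad w=v/|v|.
$$

We first show that $[f_k]=ke_n$ in $\omega(P;A)$. The map $f_1$ is the
standard inclusion $S^T\subset S^{A\oplus T}$, so $[f_1]=e_n$. Along a
radius, $f_2$ runs from $x$ to $-x$ by $f_1$ and returns by
$f_1\circ(-1)$. In other words, it is the composition
$$
S^T\stackrel{b}{\lra}S^T\cup_{S^0}S^T\lra S^{A\oplus T},
$$
where the second map is $f_1$ on the first copy of $S^T$ and
$f_1\circ(-1)$ on the second. The middle term splits stably as
$S^T\vee(S^T/S^0)$, by the fold map and the collapse of the second copy.
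In this splitting $b$ has the same components as the difference of the
two inclusions of $S^T$, namely zero and the quotient map. Using
(\ref{TA}) and (\ref{signs}) we get
$$
[f_2]=(1-\langle T\rangle)e_n=(1+\langle A\rangle)e_n=2e_n.
$$
In general $f_k$ takes the value $x$ whenever $s\in2\pi\Z$. So it is a
sum, with disjoint supports, of $\lfloor k/2\rfloor$ copies of $f_2$
and, for odd $k$, one copy of $f_1$. Hence $[f_k]=ke_n$.

Now lift a homotopy from $\tau^k$ to the identity to the principal
bundle $\tilde F\to F$, keeping it constant on the boundary. It ends in
a bundle automorphism covering the identity, whose first coordinate lies
in $x\HH$. Thus $f_k$ is fiberwise homotopic to a map into
$S(\R\oplus A)=S^A$. Over $\HP^{n-1}$ the bundle $T$ has a nowhere zero
section, because its rank exceeds the dimension of the base. There the
inclusion $S^A\subset S^{A\oplus T}$ is fiberwise null-homotopic, and so
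$ke_{n-1}=0$.
\end{proof}

\begin{thm}
For $n\geq2$ the number $\eps_{n-1}$ divides $\ord(\HP^n)$, and
$\ord(\HP^n)$ divides $2\eps_{2n+1}$. Consequently
$\ord(\HP^n)=2^{a(n)}$, where $1\leq a(n)\leq n+2$, $a(n)\to\infty$ and
$a(n)/n\to0$.
\end{thm}
\begin{proof}
The first divisibility is Lemma 4. For the second, take $B=\HP^{2n+1}$
with the stable bundle $\nu=A-TB$. The Pontryagin--Thom construction
gives
$$
\Omega_{8n+1}(B)\cong\omega(\HP^{2n+1};A),
$$
and by Lemma 3 the manifold $X_1$ has a $B$-structure whose class is
$e_{2n+1}$. On a page the structure map is homotopy equivalent to the
inclusion $\HP^n\subset\HP^{2n+1}$, which is $(4n+3)$-connected. For
$k=\eps_{2n+1}$, Lemma 1 gives a null-bordant $B$-structure on $X_k$
with the same restriction to the page. By Theorem 1, $\tau^{2k}$ is
isotopic to the identity. The remaining assertions follow from
Theorem 2.
\end{proof}

\subsection{The Cayley plane}

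Now let $P=\OP^2$. There is no Hopf bundle over $P$, but a single fiber
of $F$ already detects the twist.

\begin{lem}
The class $\delta_1\in\pi_{16}(\OP^2)$ is not zero.
\end{lem}
\begin{proof}
Let $E=S(TP)=F_4/Spin(7)$, and let $i:S^{15}\to E$ be the inclusion of
the fiber over $q$. Each $w\in E$ is tangent to a unique Cayley line
$S^8\subset P$. Let $V_w$ be the orthogonal complement of $w$ in the
tangent space of this line. These spaces form the $7$-plane bundle $V$
over $E$ associated with the vector representation of $Spin(7)$. The
proof has two parts.

1) {\it The Euler class of $i^*V$ is not zero.} Write
$P=S^8\cup_\sigma e^{16}$, where $\sigma:S^{15}\to S^8$ is the Hopf
fibration. Choose a unit vector field on the complement of an open disk
in the top cell, and let $s:S^8\to E$ be its restriction. Since
$\chi(P)=3$, we have $s\circ\sigma=\pm3i$ in $\pi_{15}(E)$. So it
suffices to show that the Euler class of $\sigma^*s^*V$, which lies in
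$\pi_8^s$, is not zero.

The map $s$ generates $\pi_8(E)$, and $\pi_7(F_4)=0$ (for the homotopy
groups used here see \cite{Mim}). Hence $s^*V$ is classified by a
generator of $\pi_7(SO(7))\cong\Z$. As $\pi_6(SO(6))=0$, this generator
projects to $\eta\in\pi_7(S^6)$. Thus $s^*V$ has a transverse section
whose zero set is a circle in a small ball, framed so as to represent
$\eta$.

The pull-back of this section to $S^{15}$ vanishes on the product of the
framed circle with a Hopf fiber $S^7$. The framing of this $S^7$ is the
Hopf framing, altered by the element of $\pi_7(SO(7))$ which compares
two trivializations of $\sigma^*s^*V$: the one pulled back from the
small ball, and one over the complement of a point of $S^{15}$. The
image of $\pi_7(SO(7))$ in $\pi_7(SO)\cong\Z$ is $2\Z$. Therefore our
$S^7$ represents an odd multiple of $\sigma$, and the Euler class is
$\eta\sigma\ne0$.

2) {\it If $\delta_1=0$, the Euler class of $i^*V$ is zero.} We apply
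Morse--Bott theory \cite{Bott} to the energy on $\Omega_qP$. Along a
geodesic, the conjugate points occur at odd multiples of $\pi/2$ with
multiplicity $7$ and at multiples of $\pi$ with multiplicity $15$. After
the constant loop, the first critical manifold is $\gamma(S^{15})$, of
index $7$. Its negative bundle is $i^*V$, spanned by the fields
$y(t)\sin t$ with $y$ parallel and $y(0)\in V_w$. The other critical
manifolds have index at least $29$. So, up to homotopy, $\Omega_qP$ is
obtained from the Thom space
$$
{\rm Th}(i^*V)=S^7\cup e^{22}
$$
by attaching cells of dimension at least $29$, and $\gamma$ is the zero
section.

If $\delta_1=0$, the zero section is therefore null-homotopic in the
Thom space. Let $s_0$ and $s_\infty$ be the two standard sections of
$S^{i^*V}\to S^{15}$. Their difference in $\pi_{15}$ of the total space
comes from the fiber $S^7$, and it maps to zero in
$\pi_{15}({\rm Th}(i^*V))\cong\pi_{15}(S^7)$. Hence $s_0$ and $s_\infty$
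are homotopic, and then also homotopic as sections. This means that
$e(i^*V)=0$.
\end{proof}

\begin{thm}
$\ord(\OP^2)=2^a$ for some integer $a\geq1$.
\end{thm}
\begin{proof}
By Lemma 5 the twist is not isotopic to the identity. To bound its
order, take the Moore--Postnikov factorization $F\to B\to BSO$ of the
stable normal bundle in which $F\to B$ is $17$-connected and the fiber
$\Phi$ of $B\to BSO$ has $\pi_j(\Phi)=0$ for $j\geq17$. We regard $F$ as
a subcomplex of $B$.

By the cell structure described in \S2.1, there is a single obstruction
$o_k\in\pi_{16}(\Phi)$ to extending the $B$-structure of a page over
$X_k$, and an extension is unique up to homotopy if it exists. The
obstruction is additive in $k$, because in the cobordism from the proof
of Lemma 1 the $17$-cell of $X_{k+l}$ is homologous, relative to the
page, to the sum of the $17$-cells of $X_k$ and $X_l$. The image of
$o_2$ in $\pi_{16}(B)=\pi_{16}(P)$ is $\pm\delta_2$, which vanishes by
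Lemma 2. So $o_2$ comes from $\pi_{17}(BSO)\cong\Z_2$, and $o_4=0$. Let
$$
\beta:=[X_4]\in\Omega_{33}(B).
$$
By Lemma 1 and Theorem 1 it suffices to show that a power of two
annihilates $\beta$.

Let $\iota:F\to F$ be multiplication by $-1$ in the fibers. It preserves
the orientation, is homotopic to the identity, and satisfies
$\iota\tau\iota=\tau^{-1}$. Pull back the $B$-structure of $F$ by
$\iota$. The pair $(B,F)$ is $17$-connected, so this new structure
extends to a map $u:B\to B$ over $BSO$. The formula
$(v,t)\mapsto(\iota v,1-t)$ defines an orientation reversing
diffeomorphism of $X_4$ which acts on one page by $\iota$. The
uniqueness of extensions now gives
\begin{equation}\label{minus}
u_*\beta=-\beta.
\end{equation}

On the other hand, $u$ acts trivially on all $\pi_j(B)$. For $j\leq17$
this holds because $\iota$ is homotopic to the identity, and for
$j\geq18$ because $\pi_j(B)\cong\pi_j(BSO)$. Since $B$ is simply
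connected, $u$ acts unipotently on each homology group of $B$
(\cite{HMR}, Chapter II, \S2). By the Thom isomorphism and the
Atiyah--Hirzebruch spectral sequence, it acts unipotently on
$\Omega_{33}(B)$ as well. Thus $(1-u_*)^j\beta=0$ for some $j$, and by
(\ref{minus}) this says that $2^j\beta=0$.
\end{proof}

\subsection{Real projective spaces}

The lower bound in the next theorem is an eta invariant version of the
fixed point argument applied by Atiyah and Bott \cite{AB} to involutions
of Brieskorn spheres (see also Giffen \cite{Gif}).

\begin{thm}
If $n\geq4$ is even, then $\ord(\RP^n)=2^a$ with $n+2\leq a\leq n+8$.
\end{thm}
\begin{proof}
1) {\it The upper bound.} Let $L$ be the tautological line bundle, and
equip $\RP^\infty$ with $\nu=-(2n+2)L$. By Lemmas 1 and 3, $X_2$ has an
$\RP^\infty$-structure with class $2[\RP^{2n+1}]$. Consider the
Pontryagin--Thom homomorphism
$$
\pi^0(\RP^{2n+1})\lra\Omega_{2n+1}(\RP^\infty),\qquad
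1\longmapsto[\RP^{2n+1}].
$$
It sends the class $t$ of the double covering to zero, since the induced
structure on $S^{2n+1}$ extends over the disk. The element $2-t$ is a
reduced class, and it extends to $\RP^{2n+2}$. By Toda \cite{Toda}, {\it
the stable identity class of $\RP^{2j}$ has order $2^{\varphi(2j)}$,
where $\varphi(k)$ counts the integers in $[1,k]$ congruent to $0,1,2$
or $4$ modulo $8$.} Since $\varphi(2n+2)\leq n+2$, we conclude that
$2^{n+2}[X_2]=0$ in $\Omega_{2n+1}(\RP^\infty)$.

Let $B$ be the Postnikov stage of $\RP^n$ with homotopy groups $\pi_1$
and $\pi_n$ only. It fibers over $\RP^\infty$ with fiber $K(\Z,n)$, and
we pull $\nu$ back to it. The map $F\to B$ is $(n+1)$-connected. The
only obstruction to extending it over $X_2$ is $\delta_2$, which
vanishes by Lemma 2. So the $\RP^\infty$-structure of $X_2$ lifts to a
$B$-structure.

The kernel of $\Omega_{2n+1}(B)\to\Omega_{2n+1}(\RP^\infty)$ is a
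quotient of the relative group $\Omega_{2n+2}(\RP^\infty,B)$. The
spectral sequence of the fibration filters this group by subquotients of
the twisted homology groups
$$
H_{2n+1-j}\bigl(\RP^\infty;\pi_j^s(K(\Z,n))\bigr),
$$
where the stable homotopy groups are reduced. By the Freudenthal theorem
only $j=n$, $2n$ and $2n+1$ contribute. The first two contributions are
homology groups of $\Z_2$ in positive degrees, and
$\pi^s_{2n+1}(K(\Z,n))\cong\Z_2$ for even $n$ (see \cite{Mil}). Each of
the three is thus annihilated by $2$, and the kernel is annihilated by
$8$. Hence $2^{n+5}[X_2]=0$ in $\Omega_{2n+1}(B)$. By Lemma 1, Theorem 1
applies to $h=\tau^{2^{n+6}}$, and $\ord(\RP^n)$ divides $2^{n+8}$.

2) {\it The lower bound.} Let $Y$ be a closed spin$^c$ manifold of
dimension $2n+1$ with $b_1(Y)=0$ and with torsion first Chern class.
Give its determinant line bundle the flat connection, and let
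$\rho(Y)\in\R/\Z$ be half the sum of the eta invariant of the Dirac
operator and the dimension of its kernel. On a manifold of dimension
$2n+2\equiv2\pmod4$ with flat determinant line bundle, the index density
vanishes. By the theorem of Atiyah, Patodi and Singer \cite{APS},
$\rho$ is therefore independent of the metric and invariant under
spin$^c$ cobordisms with torsion first Chern class. For the spin$^c$
structure on $\RP^{2n+1}=S(\C^{n+1})/\pm1$ coming from $\C^{n+1}$, the
formula for spherical space forms (see \cite{Gil}) gives
$$
\rho(\RP^{2n+1})=\pm\frac12\cdot\frac1{\det_\C(1-(-1))}=\pm2^{-n-2}.
$$

Apply Lemma 1 to $X_1$, taking for $B$ the manifold $\RP^{2n+1}$ itself
with its normal bundle. Every $B$-manifold inherits a spin$^c$ structure
with torsion first Chern class, so we obtain such a structure on $X_k$
with $\rho(X_k)=\pm k\,2^{-n-2}$. Suppose that $\tau^k$ is isotopic to
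the identity. Then $X_k$ is diffeomorphic to $\partial(F\times D^2)$.
The manifold $F\times D^2$ is almost complex, and its second integral
cohomology group $\Z_2$ restricts isomorphically to that of the
boundary. Hence our spin$^c$ structure extends over $F\times D^2$ with
torsion first Chern class. Thus $\rho(X_k)=0$, and $2^{n+2}$ divides
$k$.
\end{proof}

Combining Theorems 3, 4 and 5 with Theorems I and II, we obtain the
classification announced in the introduction.

\begin{cor}
Let $P$ be a compact rank one symmetric space of dimension $m\geq3$. The
twist along $P$ has finite order in $\mcg$ if and only if $m$ is even,
and the order is then a power of two. It is smoothly isotopic to the
identity if and only if $P$ is a complex projective space or $S^6$.
\end{cor}

\begin{cor}
Let $m\geq4$ be even and $d=\ord(P)$. Then $\tau^d$ generates an
infinite cyclic subgroup in the kernel of the map from the compactly
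supported symplectic mapping class group of $T^*P$ to the smooth one.
The open books $X_k$ and $X_{k+d}$ are diffeomorphic for all $k$.
\end{cor}

\noindent\underline{Remark}: Lemmas 4 and 5 use only the homotopy class
of $\tau$ relative to the boundary. So the twists along $\HP^n$,
$n\geq2$, and $\OP^2$ are not even homotopic to the identity with
compact support, and Theorems 3 and 4 hold equally for their orders in
the topological mapping class group.

\end{document}
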